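\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Br}{Br}

\begin{document}
\title{\textsc{The branching set for a tumor growth model with obstacle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set where the free boundary leaves the obstacle in the tumor growth model of Bevilacqua and Carducci. The problem is not variational, and no monotonicity formula is known for it. Let the obstacle be analytic, and let $\theta<\pi/2$ bound the angle between its normal and the velocity of the tumor. We prove that every branching point has finite order, and that the branching set has Hausdorff dimension at most $d-2+\omega_d(\theta)<d-1$. The function $\omega_d$ is independent of the solution and of the obstacle, and $\omega_d(\theta)\to0$ as $\theta\to0$. In the plane, branching points are isolated. The same results hold for one-phase problems with an arbitrary analytic anisotropy, and for the whole free boundary of the oblique thin obstacle problem. In place of Almgren's formula we use a three balls inequality which follows from the signs of the boundary data.
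\end{abstract}

\tableofcontents

\section{Introduction}

Once its cells reach the maximal packing density, a growing tissue is described by a pressure field and by the region where this pressure is positive. The boundary of the region moves according to a Hele-Shaw law, which arises from porous medium models in the incompressible limit \cite{PQV}. If the tissue meets an obstacle, two geometric objects have to be understood. One is the free boundary. The other is the set along which the free boundary separates from the obstacle, and it is the subject of this paper.

\subsection{A traveling tumor with an obstacle}

Let $d\ge2$ and let $\mathcal B\subset\R^d$ be a smooth bounded open set. Let $K\subset\overline{\mathcal B}$ be a compact set with smooth boundary and outer normal $\nu_K$, let $D:=\mathcal B\setminus K$, and let $V\in\R^d\setminus\{0\}$. Bevilacqua and Carducci \cite{BC} studied non-negative solutions of the traveling wave problem
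\begin{equation}\label{tumor}
\left\{\begin{aligned}
&\Delta u=0&&\text{in }\Omega_u:=\{u>0\},\\
&|\nabla u|^2=\nabla u\cdot V&&\text{on }\partial\Omega_u\cap D,\\
&|\nabla u|^2\ge\nabla u\cdot V&&\text{on }\partial\Omega_u\cap K\cap\mathcal B,\\
&u=0&&\text{in }K.
\end{aligned}\right.
\end{equation}
They constructed viscosity solutions. They also proved that $\partial\Omega_u$ is a $C^{1,\alpha}$ graph near every contact point at which $V\cdot\nu_K>0$ \cite[Theorem 1.3]{BC}. The \emph{branching set} is
\[
\Br(u):=\mathcal B\cap\partial K\cap\overline{\partial\Omega_u\cap D}.
\]
System \eqref{tumor} is also the local form of the dam problem \cite{BKS}, where $\Br(u)$ is the seepage line.

At a branching point, \eqref{tumor} linearizes to the oblique thin obstacle problem
\begin{equation}\label{oblique}
\Delta w=0\ \text{ in }B_1^+,\qquad w\ge0,\quad W\cdot\nabla w\le0,\quad w\,(W\cdot\nabla w)=0\ \text{ on }B_1',
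\end{equation}
where $B_1^+=B_1\cap\{x_d>0\}$, $B_1'=B_1\cap\{x_d=0\}$, and $W$ is a constant vector with $W_d>0$. Its viscosity solutions are $C^{1,\alpha}$ up to $B_1'$ \cite[Theorem 1.4]{BC}; see also \cite{FR,Spa}.

\subsection{From regularity to the structure of the branching set}

The $C^{1,\alpha}$ regularity of $\partial\Omega_u$ does not limit the size of $\Br(u)$. For instance, take locally $V=e_d$, $u=x_d^+$ and $K=\{x_d\le-\varphi(x')\}$, where $\varphi\ge0$ is smooth and its zero set is nowhere dense and of positive measure. Then $\Br(u)$ has positive $\cH^{d-1}$ measure. For analytic obstacles, the size of $\Br(u)$ is a question of unique continuation.

In variational problems this question is treated with Almgren's frequency function. For the thin obstacle problem, where $W=e_d$, we refer to \cite{ACS,FoSp}. For the Bernoulli problem $|\nabla u|=1$, regularity at contact points is due to Chang-Lara and Savin \cite{CS}. De Philippis, Spolaor and Velichkov \cite{DSV} proved by conformal methods that planar branching points are isolated; see \cite{FSV2} for two phases. The closest result to ours is by Ferreri, Spolaor and Velichkov \cite{FSV}. They proved that, for minimizers of the Bernoulli problem with an analytic obstacle, the branching set has dimension at most $d-2$.

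For \eqref{tumor} and \eqref{oblique} no frequency formula is available. Problem \eqref{oblique} is the local form of the obstacle problem for the half Laplacian with critical drift. Fern\'andez-Real and Ros-Oton \cite{FR} described its regular free boundary points, and they point out in \cite[Section 9]{FR} that they do not expect a monotonicity formula. We know of no earlier bound on the whole branching set of \eqref{tumor}, or on the whole free boundary of \eqref{oblique}, for $d\ge3$. Harmonicity alone cannot give one. Indeed, a nontrivial harmonic function which is $C^{1,\alpha}$ up to the boundary may vanish with its gradient on a boundary set of positive measure \cite{BW}.

\subsection{Main results}

Throughout the paper, $\dim$ is the Hausdorff dimension. Our first result concerns the tumor model.

\begin{theorem}[Size of the branching set]\label{t:tumor}
For every $d\ge2$ there is a non-decreasing function $\omega_d:[0,\pi/2)\to[0,1)$, with $\lim_{\Theta\to0}\omega_d(\Theta)=0$, such that the following holds. Let $\partial K\cap\mathcal B$ be analytic and let $u$ be a viscosity solution of \eqref{tumor}. Denote by $\theta(x)$ the angle between $V$ and $\nu_K(x)$. Then
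\[
\dim\{x\in\Br(u):\theta(x)\le\Theta\}\le d-2+\omega_d(\Theta)\qquad\text{for every }\Theta\in[0,\pi/2).
\]
In particular, $\Br(u)\cap\{V\cdot\nu_K>0\}$ is $\cH^{d-1}$-negligible. If $d=2$, its points are isolated.
\end{theorem}

This is a special case of a theorem on the problem
\begin{equation}\label{general}
\Delta u=0\ \text{ in }\Omega_u\subset D,\qquad|\nabla u|=G(x,\nu)\ \text{ on }\partial\Omega_u\cap D,\qquad|\nabla u|\ge G(x,\nu)\ \text{ on }\partial\Omega_u\cap\partial K,
\end{equation}
where $\nu$ is the inner normal to $\partial\Omega_u$. We work in a neighborhood of a contact point. We assume that $\partial K$ and $G$ are analytic and that $G(x,\nu_K(x))>0$; no convexity of $G$ is required. We call $u$ a \emph{classical solution} if $\Omega_u$ is a $C^{1,\alpha}$ domain and \eqref{general} holds pointwise. The \emph{angle of obliqueness} $\theta(x)\in[0,\pi/2)$ is defined by
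\[
\tan\theta(x):=\frac{|\nabla_{\mathbb S}G(x,\nu_K(x))|}{G(x,\nu_K(x))},
\]
where $\nabla_{\mathbb S}$ is the gradient on the sphere. For $G=V\cdot\nu$ this is the angle in Theorem \ref{t:tumor}. By the Cauchy--Kovalevskaya theorem, near $\partial K$ there is a harmonic function $m$ with
\begin{equation}\label{CK}
m=0,\qquad\nabla m=G(x,\nu_K)\,\nu_K\qquad\text{on }\partial K.
\end{equation}

\begin{theorem}[Anisotropic one-phase problems]\label{t:general}
Let $u$ be a classical solution of \eqref{general} and let $\Theta<\pi/2$.
\begin{itemize}
\item[(i)] At every $z\in\Br(u)$, the function $u-m$ vanishes in $\Omega_u$ to a finite order $\lambda(z)$. Moreover,
\[
\limsup_{r\to0}\frac{\sup_{\Omega_u\cap B_{2r}(z)}|u-m|}{\sup_{\Omega_u\cap B_r(z)}|u-m|}<+\infty.
\]
\item[(ii)] For every $s>d-2$ there is $\Lambda=\Lambda(d,\Theta,s)$ such that $\dim\{z\in\Br(u):\theta(z)\le\Theta,\ \lambda(z)>\Lambda\}\le s$.
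\item[(iii)] We have $\dim\{z\in\Br(u):\theta(z)\le\Theta\}\le d-2+\omega_d(\Theta)$.
\item[(iv)] If $d=2$, then $\Br(u)$ is locally finite.
\end{itemize}
\end{theorem}

For $G\equiv1$ we have $\theta\equiv0$, so (iii) contains the bound $d-2$ of \cite{FSV}. The linearized problem is covered by the same proof.

\begin{theorem}[The oblique thin obstacle problem]\label{t:oblique}
Let $w\not\equiv0$ be a viscosity solution of \eqref{oblique}, and let $\theta$ be the angle between $W$ and $e_d$. Then $w$ vanishes to finite order at every point of $B_1'$, and
\[
\dim\big(B_1'\cap\{w=|\nabla w|=0\}\big)\le d-2+\omega_d(\theta).
\]
This set contains the whole free boundary.
\end{theorem}

Wherever the contact set has interior points, the branching set separates two open subsets of $\partial K$. Hence the value $d-2$ cannot be lowered. Our bound reaches it for $d=2$ and for $\theta=0$, and approaches it for small angles and for large orders. We do not prove that $\omega_d\equiv0$ for $d\ge3$; this remains open.

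\subsection{Difficulties and strategy of the proof}

\noindent\emph{A replacement for the frequency formula.} As in \cite{FSV}, we compare $u$ with $m$. The difference $w=m-u$ is harmonic, and both its trace and the contact force are non-negative. In Section \ref{s:three} we test the equation with a harmonic function which has a pole of order about $\kappa$. For a suitable sequence of exponents $\kappa$, both boundary terms have a favorable sign. As a result, $r^{-\kappa}\sup_{B_r}|w|$ has no large interior maximum in $r$.

The use of signs has two precedents. Baouendi and Rothschild \cite{BR} proved boundary unique continuation for harmonic functions with non-negative trace on a hyperplane, and Berhanu \cite{Ber} treated analytic operators and domains. Franceschini and Savin \cite{FrSa} used both signs to exclude homogeneous solutions of the thin obstacle problem with degree in $(2k,2k+1)$. We need a quantitative form of these ideas, for an oblique nonlinear condition on a $C^{1,\alpha}$ boundary.

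\medskip\noindent\emph{Finite order.} On a curved obstacle the signs survive only in a ball of radius $c/\kappa$. At a point of infinite order this gives the decay $e^{-c/r}$. That is just enough to force $w\equiv0$ (Section \ref{s:order}).

\medskip\noindent\emph{Dimension.} We do not know whether blow-ups are homogeneous, so Federer's dimension reduction is not available. Compactness handles the points of bounded order, with constants that depend on the order. To remove this dependence, we show that the points of large order lie close to the boundary of their convex hull, at every scale. This step is inspired by Logunov's simplex lemma \cite{Log}. It relies on the constants in the three balls inequality being polynomial in $\kappa$ (Section \ref{s:dim}).

\medskip\noindent\emph{The planar case.} In Section \ref{s:plane} we adapt the nodal domain argument of Lewy \cite{Lew}.

\section{Reduction to a nonlinear oblique thin obstacle problem}\label{s:red}

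In this section we isolate the structure common to the three problems, and we prove some local estimates.

Let $\Omega\subset D\subset U$ be open subsets of $\R^d$. Assume that $D$ has smooth boundary $\Sigma$ in $U$, and that $\Omega$ has $C^{1,\alpha}$ boundary $\Gamma$ in $U$. The inner normals are $\nu_K$ and $\nu$, and $\nu_K$ is extended smoothly to $U$. Let $W$ be a smooth vector field on $U$ with $W\cdot\nu_K=1$ on $\Sigma$.

\begin{definition}[Admissible functions]
A function $w\in C^{1,\alpha}(\Omega\cup\Gamma)$, harmonic in $\Omega$, is \emph{admissible} if there are a continuous function $g$ on $\Gamma$ and a constant $L$ such that, on $\Gamma$,
\begin{gather}
w\ge0,\qquad g\ge0,\qquad wg=0,\label{A1}\\
|W\cdot\nabla w+g|\le L(w+|\nabla w|^2),\label{A2}\\
\dist(\cdot,\Sigma)\le Lw,\qquad|\nu-\nu_K|\le L(w+|\nabla w|).\label{A3}
\end{gather}
Let $\cS$ be the set of points $z\in\Gamma$ such that $w(z)=|\nabla w(z)|=0$ and $w\not\equiv0$ in every neighborhood of $z$. We write
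\begin{gather*}
\tan\theta(z):=|W(z)-\nu_K(z)|,\qquad\cS_\Theta:=\cS\cap\{\theta\le\Theta\},\\
M(z,r):=\sup_{\Omega\cap B_r(z)}|w|,\qquad\lambda(z):=\sup\{s:M(z,r)=O(r^s)\text{ as }r\to0\}.
\end{gather*}
\end{definition}

\begin{theorem}\label{t:main}
There is a function $\omega_d$ as in Theorem \ref{t:tumor} such that the following holds for every admissible $w$ and every $\Theta<\pi/2$.
\begin{itemize}
\item[(i)] For every $z\in\cS$ we have $\lambda(z)<\infty$ and $\limsup_{r\to0}M(z,2r)/M(z,r)<\infty$.
\item[(ii)] For every $s>d-2$ there is $\Lambda=\Lambda(d,\Theta,s)$ such that $\dim(\cS_\Theta\cap\{\lambda>\Lambda\})\le s$.
\item[(iii)] We have $\dim\cS_\Theta\le d-2+\omega_d(\Theta)$.
\item[(iv)] If $d=2$, then $\Gamma\cap\{w>0\}$ is a finite union of arcs near every point of $\cS$.
\end{itemize}
\end{theorem}

We prove (i) in Section \ref{s:order}, (ii) and (iii) in Section \ref{s:dim}, and (iv) in Section \ref{s:plane}.

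\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{t:general}]
We work in a small neighborhood $U$ of a branching point $x_0$. By continuity, $\nabla u(x_0)=\nabla m(x_0)\ne0$. We set $\Omega:=\Omega_u$ and
\[
w:=m-u,\qquad\mathcal G(x,p):=|p|-G(x,p/|p|),\qquad g:=\mathcal G(x,\nabla u),\qquad W:=\nabla_p\mathcal G(x,\nabla m).
\]
On $\Sigma=\partial K$ we have $W=\nu_K-\nabla_{\mathbb S}G/G$, so the two definitions of $\theta$ agree.

On $\Gamma$ we have $w=m$, which is comparable to $\dist(\cdot,\Sigma)$. This gives \eqref{A1} and the first part of \eqref{A3}. By \eqref{CK}, the functions $\mathcal G(x,\nabla m)$ and $\nabla m/|\nabla m|-\nu_K$ vanish on $\Sigma$, so they are $O(w)$ on $\Gamma$. The second part of \eqref{A3} follows from $\nu=\nabla u/|\nabla u|$, and \eqref{A2} follows from Taylor's formula for $\mathcal G(x,\nabla m-\nabla w)$.

Thus $w$ is admissible. At a branching point $\nabla u=\nabla m$, and $w>0$ at points of $\Gamma$ arbitrarily close to it. Hence $\Br(u)\cap U\subset\cS$, and Theorem \ref{t:main} applies.
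\end{proof}

\begin{proof}[Proof of Theorems \ref{t:tumor} and \ref{t:oblique}]
By Appendix \ref{s:app}, near a contact point with $V\cdot\nu_K>0$ a viscosity solution of \eqref{tumor} is a classical solution of \eqref{general} with $G=V\cdot\nu$. So Theorem \ref{t:tumor} follows from Theorem \ref{t:general}. For Theorem \ref{t:oblique}, normalize $W_d=1$ and apply Theorem \ref{t:main} with $\Omega=D=B_1^+$ and $g=-W\cdot\nabla w$.
\end{proof}

\subsection{Adapted coordinates and Green's formula}

From now on we fix $\Theta<\pi/2$. The constants $C,c,A$ depend only on $d$ and $\Theta$. The constants $L,r_0,c_0$ may also depend on $w$ and on the data. Theorem \ref{t:main} is local, so we restrict $\cS_\Theta$ to a compact subset of $U$; then $L,r_0,c_0$ are uniform on $\cS_\Theta$.

Given $z\in\cS_\Theta$, we choose \emph{adapted coordinates}, in which $z=0$ and $\nu_K(0)=e_d$. We write $M(r):=M(0,r)$ and $W_0:=W(0)=(W_0',1)$, so that $|W_0'|\le\tan\Theta$. In $B_{4r_0}$ we have $D=\{x_d>\phi(x')\}$ and $\Omega=\{x_d>f(x')\}$, and
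\begin{equation}\label{basic}
|w|+|x||\nabla w|\le L|x|^{1+\alpha}\ \text{ in }\Omega,\qquad0\le f-\phi\le Lw,\quad|\nabla f-\nabla\phi|\le L(w+|\nabla w|)\ \text{ on }\Gamma.
\end{equation}
Let $\delta=\delta(d,\Theta)$ be a small constant. We take $r_0$ so small that $Lr_0\le\delta$, and that $|\nabla f|\le\delta$ and $|W-W_0|+L|\nabla w|\le\delta$ in $B_{4r_0}$. Then $W_0\cdot\nu\ge1/2$, and \eqref{A2} gives
\begin{equation}\label{frozen}
|W_0\cdot\nabla w+g|\le\delta|\nabla w|+Lw\qquad\text{on }\Gamma.
\end{equation}
At a point of $\Gamma$ where $w=0$, the surfaces $\Gamma$ and $\Sigma$ are tangent, and $\nabla w$ is normal to them. There \eqref{A2} gives $|\partial_\nu w+g|\le\delta|\partial_\nu w|$, and so
\begin{equation}\label{contact}
\partial_\nu w\le0,\qquad g\le2|\partial_\nu w|\qquad\text{on }\Gamma\cap\{w=0\}.
\end{equation}
We parametrize $\Gamma$ by $x'$.

\begin{lemma}[Green's formula]\label{l:green}
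There are functions $a,e$ and a vector field $Y$ on $\Gamma\cap B_{r_0}$, with
\[
\tfrac12\le a\le2,\qquad|Y-(-W_0',1)|\le L|x|^\alpha,\qquad|e|\le L(w+|\nabla w|^2),
\]
such that, for every $\zeta\in W^{2,p}$, $p>d$, with support in $B_{r_0}$,
\begin{equation}\label{green}
\int_\Omega w\,\Delta\zeta\,dx+\int_\Gamma\Big(\frac ga\,\zeta+w\,Y\cdot\nabla\zeta\Big)dx'=\int_\Gamma e\,\zeta\,dx'.
\end{equation}
\end{lemma}

\begin{proof}
At the point $(x',\phi(x'))$ we write $W=a\,[(-\nabla\phi,1)-(b,b\cdot\nabla\phi)]$. Here $a$ and $b$ are smooth functions of $x'$, with $a(0)=1$ and $b(0)=-W_0'$. On $\Gamma$ we set $N:=(-\nabla f,1)$ and $T:=(b,b\cdot\nabla f)$. By \eqref{basic}, $W=a(N-T)+O(w+|\nabla w|)$ on $\Gamma$. Hence \eqref{A2} gives
\[
N\cdot\nabla w=-g/a+T\cdot\nabla w+O(w+|\nabla w|^2).
\]
We insert this in $\int_\Omega w\Delta\zeta=\int_\Gamma(\zeta\,N\cdot\nabla w-w\,N\cdot\nabla\zeta)\,dx'$. Since $T\cdot\nabla$ is the derivative along $b$ of the trace on $\Gamma$,
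\[
\int_\Gamma\zeta\,T\cdot\nabla w\,dx'=-\int_\Gamma w\,(T\cdot\nabla\zeta+\zeta\operatorname{div}b)\,dx'.
\]
This gives \eqref{green} with $Y:=N+T$.
\end{proof}

\subsection{Local estimates}

\begin{lemma}\label{l:local}
There is $\gamma=\gamma(d,\Theta)\in(0,1)$ such that the following holds. Let $y\in\overline\Omega\cap B_{r_0}$, $\rho\le r_0$ and $M:=M(y,\rho)$. Then
\[
\sup_{\Gamma\cap B_{\rho/2}(y)}g\le\frac{CM}\rho,\qquad\int_{\Gamma\cap B_{\rho/4}(y)}|\nabla w|^2\le C\rho^{d-3}M^2,\qquad[w]_{C^{0,\gamma}(\Omega\cap B_{\rho/4}(y))}\le\frac{CM}{\rho^\gamma}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The contact force.} Let $x\in\Gamma\cap B_{\rho/2}(y)$ with $g(x)>0$. Then $w(x)=0$ and $x\in\Sigma$. Let $\psi$ be the radial harmonic function centered at $x-\frac\rho4\nu(x)$ which equals $0$ at distance $\rho/4$ and $1$ at distance $\rho/2$. Since $\Sigma$ is smooth, $\psi\ge0$ in $D\cap B_{\rho/2}(x)$ and $\psi\ge1$ on $D\cap\partial B_{\rho/2}(x)$. As $w\ge0$ on $\Gamma$, we get $w\ge-M\psi$ in $\Omega\cap B_{\rho/2}(x)$. Thus $\partial_\nu w(x)\ge-CM/\rho$, and \eqref{contact} gives the first bound. By \eqref{frozen},
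\begin{equation}\label{bounded}
|W_0\cdot\nabla w|\le\delta|\nabla w|+CM/\rho\qquad\text{on }\Gamma\cap B_{\rho/2}(y).
\end{equation}

\emph{Step 2. The gradient on $\Gamma$.} Let $\xi$ be a standard cutoff between $B_{\rho/4}(y)$ and $B_{\rho/2}(y)$. The Rellich field $|\nabla w|^2W_0-2(W_0\cdot\nabla w)\nabla w$ is divergence free. Testing it with $\xi^4$ and using \eqref{bounded}, we get
\[
\int_\Gamma\xi^4|\nabla w|^2\le C\rho^{d-3}M^2+\frac C\rho\int_\Omega\xi^2|\nabla w|^2.
\]
Testing $\Delta w=0$ with $\xi^2w$, we get
\[
\int_\Omega\xi^2|\nabla w|^2\le C\rho^{d-2}M^2+2M\int_\Gamma\xi^2|\nabla w|.
\]
The second bound follows from Young's inequality.

\emph{Step 3. H\"older continuity.} Let $x_0\in\Gamma$ with $B_s(x_0)\subset B_{\rho/2}(y)$, and let $o$ be the oscillation of $w$ in $\Omega\cap B_s(x_0)$. By interior estimates and iteration, it is enough to show that the oscillation in $\Omega\cap B_{cs}(x_0)$ is at most $(1-c)o+CsM/\rho$.

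We rescale $B_s(x_0)$ to $B_1$. A function $h=\pm w+\text{const}$ satisfies $0\le h\le o$ and $h(e_d/2)\ge o/2$. We consider the harmonic function
\[
\psi:=\tfrac12-4|x'|^2+4(d-1)x_d^2+Bx_d\qquad\text{in }Q:=\Omega\cap\{|x'|<\tfrac12,\ x_d<t\}.
\]
We choose $B$ large, then $t$ small, then $\delta\ll t$. In this way $\psi\le1$ and $W_0\cdot\nabla\psi-\delta|\nabla\psi|\ge1$ in $Q$, and $\psi<0$ on the lateral boundary. By Harnack's inequality, $h\ge c_1o$ on the top of $Q$.

If $h\ge c_1o\,\psi$ in $Q$, then $h\ge c_1o/4$ near the origin, and we are done. Otherwise $h-c_1o\,\psi$ has a negative minimum on $\Gamma$. There $\nabla h=c_1o\nabla\psi+\mu\nu$ with $\mu\ge0$. Then \eqref{bounded} gives $c_1o\le CsM/\rho$, and we are done again.
\end{proof}

\section{A three balls inequality}\label{s:three}

We work in coordinates adapted to a point of $\cS_\Theta$. We define $\tau\in(0,1)$ and the exponents $\kappa_j$ by
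\[
\cot\frac{\pi\tau}2=8d\,(3+\tan\Theta),\qquad\kappa_j:=2j+1-\tau\quad(j\ge5).
\]
Given an exponent $\kappa$, we set $\sigma:=\kappa+d-2$. The letter $P$ denotes a quantity of the form $C\kappa^A$, which may change from line to line. The main result of this section is the following.

\begin{proposition}[Three balls inequality]\label{p:three}
There are $C_0,A_0\ge1$, depending only on $d$ and $\Theta$, and there is $c_0>0$, such that the following holds. Let $\kappa=\kappa_j$ and suppose that
\begin{equation}\label{small}
R\le\frac{c_0}\kappa,\qquad|w|+|x||\nabla w|\le c_0\kappa^{-A_0}|x|\Big(\frac{|x|}R\Big)^\alpha\quad\text{in }\Omega\cap B_R.
\end{equation}
Then $F(t):=t^{-\kappa}M(t)$ satisfies
\[
F(t)\le C_0\kappa^{A_0}\big(F(r)+F(R)\big)\qquad\text{for all }0<r\le t\le R.
\]
\end{proposition}

\subsection{Two test functions}

The first test function produces the signs on $\Gamma$.

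\begin{lemma}\label{l:phi}
Let $\kappa=\kappa_j$. There is a function $\Phi$, harmonic in the cone $\{x_d>-|x|/2\}$, such that
\[
|\Phi|+|x||\nabla\Phi|\le P|x|^{-\sigma}\qquad\text{if }x_d\ge-c|x|/\kappa.
\]
Moreover, if $|x_d|\le c|x|/\kappa$, $|Y_d-1|\le c$ and $|Y'|\le1+\tan\Theta$, then
\[
1\le|x|^\sigma\Phi(x)\le3,\qquad Y\cdot\nabla\Phi(x)\ge|x|^{-\sigma-1}.
\]
\end{lemma}

\begin{proof}
Let $\beta$ be the angle between $x$ and $e_d$. The average of $\operatorname{Re}(x_d+i\xi\cdot x')^\kappa$ over $\xi\in\mathbb S^{d-2}$ is harmonic in $\{x_d>0\}$, and it has the form $|x|^\kappa\varphi_0(\beta)$. The function $\varphi_0$ solves
\begin{equation}\label{ode}
\varphi''+(d-2)\cot\beta\,\varphi'+\kappa\sigma\varphi=0,
\end{equation}
so it extends to $[0,\pi)$. On $[0,\pi/2]$ we have $|\varphi_0|\le1$ and $|\varphi_0'|\le\kappa$.

Let $a_\kappa$ be the average of $|\xi_1|^\kappa$ on $\mathbb S^{d-2}$. Then $c\kappa^{-(d-2)/2}\le a_\kappa\le a_{\kappa-1}\le Ca_\kappa$, and
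\[
\varphi_0(\tfrac\pi2)=(-1)^ja_\kappa\sin\tfrac{\pi\tau}2,\qquad-\varphi_0'(\tfrac\pi2)=(-1)^j\kappa\,a_{\kappa-1}\cos\tfrac{\pi\tau}2.
\]
We set $\varphi:=2\varphi_0/\varphi_0(\pi/2)$ and $\Phi:=|x|^{-\sigma}\varphi(\beta)$, which is harmonic by \eqref{ode}.

Near $\pi/2$, the vector $y=(\varphi,\varphi'/\kappa)$ satisfies $|y'|\le C\kappa|y|$. Hence, for $c$ small,
\[
1\le\varphi\le3,\qquad\cot\tfrac{\pi\tau}2\le-\varphi'/\kappa\le C\qquad\text{if }|\beta-\tfrac\pi2|\le2c/\kappa.
\]
This proves the bounds on $\Phi$ and $|\nabla\Phi|$. Finally,
\[
|x|^{\sigma+1}\nabla\Phi=-\sigma\varphi\,\frac x{|x|}+\varphi'e_\beta,
\]
where $e_\beta=-e_d+O(c/\kappa)$ in this range of angles. Since $\sigma\le d\kappa$ and $|Y|\le3+\tan\Theta$, the choice of $\tau$ gives
\[
|x|^{\sigma+1}\,Y\cdot\nabla\Phi\ge\tfrac\kappa2\cot\tfrac{\pi\tau}2-3\sigma|Y|\ge1.\qedhere
\]
\end{proof}

The second test function is a Newtonian potential with its first multipoles removed. This device is classical in unique continuation; see for instance \cite{Saw}.

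\begin{lemma}\label{l:psi}
Let $\kappa\ge1$ be any real number, let $\rho>0$, and let $h$ be measurable with $|h|\le\mathbf 1_{B_\rho}$. There is a solution $\Psi$ of $\Delta\Psi=h$ in $\R^d\setminus\{0\}$ such that
\[
|\Psi|+|x||\nabla\Psi|\le P\rho^{\kappa+d}|x|^{-\sigma}.
\]
\end{lemma}

\begin{proof}
By scaling, we take $\rho=1$. The Newtonian potential $H$ of $h$ is bounded in $C^1(\overline B_2)$. Outside $B_1$ we expand it as $H=\sum_{\ell\ge0}H_\ell$. Here $H_0$ is a bounded multiple of the fundamental solution, and $H_\ell=|x|^{2-d-\ell}Y_\ell(x/|x|)$ for $\ell\ge1$, with $Y_\ell$ a spherical harmonic of degree $\ell$. Since $\|Y_\ell\|_{L^2}\le C$, we have $\|Y_\ell\|_{C^1}\le C\ell^d$.

We set $\Psi:=H-\sum_{\ell<\kappa}H_\ell$. If $|x|\ge1+1/\kappa$, we use
\[
\sum_{\ell\ge\kappa}\ell^{d+1}|x|^{2-d-\ell}\le C\kappa^{d+2}|x|^{-\sigma}.
\]
If $|x|\le1+1/\kappa$, then $H$ and each $H_\ell$ with $\ell<\kappa$ satisfy the required bound separately.
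\end{proof}

\subsection{Proof of the three balls inequality}

\begin{proof}[Proof of Proposition \ref{p:three}]
We set $q:=1-1/\kappa$, so that $q^{-\kappa}\le4$, and $\eps:=c_0\kappa^{-A_0}$. We divide the proof into four steps.

\emph{Step 1. The maximum point.} Let $S$ be the maximum of $|x|^{-\kappa}|w(x)|$ on $\overline\Omega\cap\{r\le|x|\le R\}$. Let $x_*$ be a point where it is attained, and set $\rho:=|x_*|$. Since $F\le\max\{S,F(r)\}$ on $[r,R]$, it is enough to bound $S$.

We may assume that $S>F(r)$. We may also assume that $\rho\le q^3R$, since otherwise $S\le64F(R)$. Then
\begin{equation}\label{FS}
F\le CS\qquad\text{on }[q^2r,R].
\end{equation}
In particular $M(x_*,\rho/\kappa)\le C|w(x_*)|$. By the H\"older estimate in Lemma \ref{l:local}, $w$ has constant sign and $|w|\ge|w(x_*)|/2$ in $\Omega\cap B_{c\rho/\kappa}(x_*)$. Let $h$ be the indicator function of this set, multiplied by the sign of $w(x_*)$. Then
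\begin{equation}\label{lower}
\int_\Omega wh\ge c\kappa^{-d}\rho^{\kappa+d}S.
\end{equation}

\emph{Step 2. The test function.} By \eqref{basic} and \eqref{small}, $|\nabla f|\le Lc_0/\kappa$ on $\Gamma\cap B_R$. For $c_0$ small, the upper bound of Lemma \ref{l:phi} therefore holds in $\Omega\cap B_R$. Its sign conditions hold on $\Gamma\cap B_R$, with the field $Y$ of Lemma \ref{l:green}.

Let $\Psi$ be given by Lemma \ref{l:psi} for $h$ and the radius $\rho/q$. We choose $P_1=C\kappa^A$ such that
\[
|\Psi|+|x||Y||\nabla\Psi|\le\tfrac12P_1\rho^{\kappa+d}|x|^{-\sigma}\qquad\text{on }\Gamma\cap B_R,
\]
and we set $Z:=\Psi+P_1\rho^{\kappa+d}\Phi$. Then $\Delta Z=h$ and
\begin{equation}\label{Zbound}
|Z|+|x||\nabla Z|\le P\rho^{\kappa+d}|x|^{-\sigma}\qquad\text{in }\Omega\cap B_R.
\end{equation}
Moreover, for $c_0$ small,
\begin{equation}\label{Zsign}
Z\ge0,\qquad Y\cdot\nabla Z\ge\frac Z{8|x|}\ge LZ\qquad\text{on }\Gamma\cap B_R.
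\end{equation}

\emph{Step 3. Green's formula.} Let $\chi$ be a radial cutoff, supported in $\{q^2r\le|x|\le qR\}$ and equal to $1$ in $\{qr\le|x|\le q^2R\}$. We require that $|D^i\chi|\le C(\kappa/|x|)^i$ for $i=1,2$. Note that $\chi=1$ on the support of $h$.

We apply \eqref{green} with $\zeta=\chi Z$. By \eqref{Zsign}, the term containing $g$ is non-negative. Again by \eqref{Zsign}, the term $w\chi\,Y\cdot\nabla Z$ absorbs the part $Lw\chi Z$ of the error. Therefore
\[
\int_\Omega wh\le\int_\Omega|w|\big(2|\nabla\chi||\nabla Z|+|Z||\Delta\chi|\big)+C\int_\Gamma wZ|\nabla\chi|+L\int_\Gamma\chi Z|\nabla w|^2.
\]
By \eqref{Zbound}, the first two integrals are at most $P\rho^{\kappa+d}(F(r)+F(R))$.

\emph{Step 4. The quadratic error.} Let $y\in\Gamma\cap\operatorname{supp}\chi$. By \eqref{FS} and \eqref{small},
\[
M(y,|y|/\kappa)^2\le M(|y|/q)^2\le CS|y|^\kappa\cdot\eps|y|\,(|y|/R)^\alpha.
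\]
Hence Lemma \ref{l:local} gives
\[
\int_{\Gamma\cap B_{|y|/(4\kappa)}(y)}|x|^{-\sigma}|\nabla w|^2\le P\eps S\,(|y|/R)^\alpha.
\]
The part of $\Gamma\cap\operatorname{supp}\chi$ in a dyadic annulus is covered by $C\kappa^{d-1}$ such balls. We sum over the annuli and use \eqref{Zbound}. Together with \eqref{lower} and Step 3, this gives
\[
S\le P\big(F(r)+F(R)\big)+LP\eps S.
\]
Here $P$ and $L$ do not depend on $A_0$ and $c_0$. Choosing $A_0$ large and $c_0$ small, we absorb the last term.
\end{proof}

\section{Finite vanishing order}\label{s:order}

In this section we prove Theorem \ref{t:main}(i). We write $P_j:=C_0\kappa_j^{A_0}$. By \eqref{basic}, for every $j$ there is $R_j>0$ such that \eqref{small} holds for all $R\le R_j$, at every point of $\cS_\Theta$.

\begin{corollary}[Growth estimates]\label{c:growth}
Let $z\in\cS_\Theta$. If $\lambda(z)>\kappa_j$, then
\begin{equation}\label{low}
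M(z,R)\ge P_j^{-1}(R/r)^{\kappa_j}M(z,r)\qquad\text{for }0<r\le R\le R_j.
\end{equation}
If $\lambda(z)<\kappa_j$, then there is $r_z>0$ such that
\begin{equation}\label{up}
M(z,R)\le2P_j(R/r)^{\kappa_j}M(z,r)\qquad\text{for }0<r\le R\le r_z.
\end{equation}
\end{corollary}

\begin{proof}
In the first case $F(t)\to0$ as $t\to0$, and we let the inner radius tend to zero in Proposition \ref{p:three}.

In the second case $F$ is unbounded near zero. Since $F(r)\ge F(t)/P_j-F(R_j)$ for $r\le t\le R_j$, we get $F(r)\to\infty$ as $r\to0$. So $F(R)\ge2P_jF(R_j)$ for small $R$. Then $F(R)\le P_j(F(r)+F(R_j))$ gives $F(R)\le2P_jF(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
By \eqref{up}, it is enough to show that $\lambda(z)<\infty$. Suppose by contradiction that $\lambda(z)=\infty$, and take adapted coordinates. The constants in this proof may depend on $w$.

\emph{Step 1. Exponential decay.} For every $N$ we have $w=O(|x|^N)$. By interpolation with the $C^{1,\alpha}$ bound, also $\nabla w=O(|x|^N)$. Taking $N>A_0$, we see that \eqref{small} holds with $R=c_0/\kappa_j$ for all large $j$. We apply Proposition \ref{p:three} with $t=R/2$ and let $r\to0$. This gives
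\[
M\big(c_0/(2\kappa_j)\big)\le P_j\,2^{-\kappa_j}M(r_0).
\]
Since $\kappa_{j+1}=\kappa_j+2$, it follows that $|w(x)|\le Ce^{-c/|x|}$ near the origin.

\emph{Step 2. The function $w$ vanishes.} By \eqref{basic}, $f\le C|x'|^2$. So $\Omega$ contains a ball $B_a(ae_d)$. The Kelvin transform $\widetilde w(y):=|y|^{2-d}w(y/|y|^2)$ is harmonic in the half-space $\{y_d>1/(2a)\}$ and continuous up to its boundary. By Step 1, $|\widetilde w(y)|\le Ce^{-c|y|}$.

Let $\widehat w_0$ and $\widehat w_1$ be the Fourier transforms of the traces of $\widetilde w$ at the heights $1/(2a)$ and $1/(2a)+1$. They are real analytic on $\R^{d-1}$. Since $\widetilde w$ is the Poisson integral of its boundary values,
\[
\widehat w_1(\xi)=e^{-|\xi|}\,\widehat w_0(\xi).
\]
Fix a unit vector $\xi$. The identity $\widehat w_1(s\xi)=e^{-s}\widehat w_0(s\xi)$ holds for $s>0$, and by analyticity for all $s$. For $s<0$ we also have $\widehat w_1(s\xi)=e^s\widehat w_0(s\xi)$. Hence $\widehat w_0\equiv0$. Thus $w$ vanishes in a ball, and by analyticity in $\Omega\cap B_{r_0}$. This contradicts $z\in\cS$.
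\end{proof}

\section{Dimension of the branching set}\label{s:dim}

In this section we prove Theorem \ref{t:main}(ii) and (iii). For $j\ge5$ and $\ell\in\mathbb N$, let $E(j,\ell)$ be the set of points $z\in\cS_\Theta$ at which \eqref{up} holds with $r_z=1/\ell$. By Corollary \ref{c:growth},
\[
\cS_\Theta\cap\{\lambda<\kappa_j\}\subset\bigcup_\ell E(j,\ell).
\]

\subsection{Blow-up limits}

Since we look for universal bounds, we allow the solution to change along a blow-up sequence. We write $\R^d_+:=\{x_d>0\}$, and we identify $\{x_d=0\}$ with $\R^{d-1}$.

\begin{lemma}[Compactness]\label{l:blow}
Fix $\Theta$ and $j$. For $i\in\mathbb N$, let $w^i$ be an admissible function with its own data. Let $E_i$ be a subset of one of its sets $E(j,\ell_i)$. There are radii $\bar r_i>0$ such that the following holds for all $z_i\in E_i$ and $r_i\le\bar r_i$. In coordinates adapted to $z_i$, set
\[
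w_i(x):=\frac{w^i(r_ix)}{\sup_{B_{r_i}}|w^i|}.
\]
Up to a subsequence, the domains of $w_i$ converge to $\R^d_+$ and $w_i\to w_\infty$ locally uniformly up to the boundary. The sets $E_i/r_i$ converge, in the sense of Kuratowski, to a closed set $E_\infty\subset\R^{d-1}$. Moreover:
\begin{itemize}
\item[(a)] $w_\infty$ is harmonic in $\R^d_+$, continuous up to the boundary, and $\sup_{B_1^+}|w_\infty|=1$.
\item[(b)] There are $g_\infty\in L^\infty_{loc}(\R^{d-1})$ and $Y_\infty=(Y_\infty',1)$, with $|Y_\infty'|\le\limsup_i\tan\theta(z_i)$, such that $w_\infty\ge0$, $g_\infty\ge0$ and $w_\infty g_\infty=0$ on $\R^{d-1}$, and
\[
\int_{\R^d_+}w_\infty\Delta\zeta+\int_{\R^{d-1}}\big(g_\infty\zeta+w_\infty Y_\infty\cdot\nabla\zeta\big)=0\qquad\text{for all }\zeta\in C_c^\infty(\R^d).
\]
\item[(c)] $w_\infty=0$ on $E_\infty$. If $w_\infty$ vanishes in a neighborhood in $\R^{d-1}$ of a point $y\in E_\infty$, then $\partial_dw_\infty(y)=0$.
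\item[(d)] If $\cH^s(E_i)>0$ for all $i$, then $z_i$ and $r_i$ can be chosen so that $\cH^s(E_\infty)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose $\bar r_i$ so that $i\bar r_i$ is smaller than $1/i$, than $1/\ell_i$, and than the radius $r_0$ of $w^i$. We also require that, in the ball of radius $i\bar r_i$ around any point of $E_i$, the quantities
\[
|\nabla f|,\quad\bar r_i|D^2\phi|,\quad|W-W_0|,\quad|Y-Y(0)|,\quad L|\nabla w^i|,\quad L\bar r_i
\]
are at most $1/i$.

\emph{Proof of (a) and (b).} By \eqref{up}, $\sup_{B_R}|w_i|\le2P_jR^{\kappa_j}$ for $1\le R\le i$. By Lemma \ref{l:local}, the functions $w_i$ are locally equicontinuous. The rescaled contact forces are locally bounded, and $\nabla w_i$ is locally bounded in $L^2$ on the boundary. The rescaled error in \eqref{green} is at most $o(1)(w_i+|\nabla w_i|^2)$, so it tends to zero in $L^1_{loc}$. We pass to the limit in \eqref{A1} and \eqref{green}, taking for $g_\infty$ the weak-$*$ limit of the rescalings of $g/a$.

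\emph{Proof of (c).} The first claim follows from the uniform convergence. For the second, let $y_i\in E_i/r_i$ converge to $y$. Passing to coordinates adapted to $y_i$, we may assume that $y_i=y=0$. By odd reflection, $w_\infty$ is smooth near $0$. By (b), $\partial_dw_\infty=-g_\infty\le0$ there.

Suppose that $\partial_dw_\infty(0)=-3s<0$. Then $w_\infty\le-2sx_d$ in a small half-ball $B_\rho^+$. For $\mu>0$ small, the harmonic function
\[
\psi:=\mu\big(|x'|^2-(d-1)x_d^2\big)-sx_d
\]
satisfies $\psi>w_\infty$ on $\partial B_\rho\cap\{x_d\ge0\}$ and $W_0\cdot\nabla\psi\le-s/2$ in $B_\rho$.

We claim that $w_i\le\psi$ in $B_\rho$ for large $i$. Otherwise $w_i-\psi$ has a positive maximum at a point $x\in B_\rho$ of the rescaled boundary $\Gamma$. On the rescaled $\Sigma$ we have $|x_d|\le o(1)|x'|^2$, and hence $\psi\ge0$. So $w_i(x)>0$, by \eqref{A3}. Then the contact force vanishes at $x$, and \eqref{A2} gives
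\[
|W_0\cdot\nabla w_i(x)|\le o(1)\big(1+|\nabla w_i(x)|\big).
\]
On the other hand, $\nabla w_i(x)=\nabla\psi(x)-t\nu$ with $t\ge0$, so $W_0\cdot\nabla w_i(x)\le-(s+t)/2$. This is a contradiction, and the claim follows. It gives $\partial_dw_i(0)\le-s$, whereas $\nabla w_i(0)=0$.

\emph{Proof of (d).} Let $\cH^s_\infty(E)$ be the infimum of $\sum(\operatorname{diam}U_k)^s$ over all countable covers of $E$. For an arbitrary set $E$, we have
\[
\limsup_{r\to0}r^{-s}\,\cH^s_\infty(E\cap\overline B_r(z))\ge1
\]
at $\cH^s$-almost every $z\in E$ \cite[2.10.19]{Fed}. So we can choose $z_i$ and $r_i\le\bar r_i$ with $\cH^s_\infty((E_i/r_i)\cap\overline B_1)\ge1/2$. Every finite open cover of $E_\infty\cap\overline B_1$ covers these sets for large $i$. Hence $\cH^s_\infty(E_\infty)\ge1/2$.
\end{proof}

\subsection{Points of bounded order}

\begin{proposition}\label{p:porous}
For every $\Theta<\pi/2$ and $\Lambda>0$ there is $\eps=\eps(d,\Theta,\Lambda)>0$ such that $\dim(\cS_\Theta\cap\{\lambda\le\Lambda\})\le d-1-\eps$ for every admissible $w$.
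\end{proposition}

\begin{proof}
Fix $j$ with $\kappa_j>\Lambda$. We claim that there is $\eta=\eta(d,\Theta,j)>0$ with the following property. For every admissible $w$ and every set $E=E(j,\ell)$, there is $\bar r>0$ such that, for $z\in E$ and $r\le\bar r$, some point of $\Sigma\cap B_r(z)$ has distance at least $\eta r$ from $E$.

If the claim fails for $\eta=1/i$ for all $i$, then Lemma \ref{l:blow} gives a limit with $B_1'\subset E_\infty$. By (c), $w_\infty=\partial_dw_\infty=0$ on $B_1'$. Thus $w_\infty\equiv0$, which contradicts (a).

Now we project a small piece of $E$ on a tangent plane to $\Sigma$. By the claim, there is $k=k(d,\eta)$ such that every small dyadic cube has a subcube, $k$ generations below, which misses the projection. Hence $\dim E\le k^{-1}\log_2(2^{k(d-1)}-1)<d-1$.
\end{proof}

\begin{proposition}\label{p:small}
For every $s>d-2$ and $\Lambda>0$ there is $\Theta_0=\Theta_0(d,s,\Lambda)>0$ such that $\dim(\cS_{\Theta_0}\cap\{\lambda\le\Lambda\})\le s$ for every admissible $w$.
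\end{proposition}

\begin{proof}
We use the exponents and constants of $\Theta=\pi/4$, and we fix $j$ with $\kappa_j>\Lambda$. Suppose that the statement fails. Then there are admissible functions $w^i$ and sets $E_i\subset E(j,\ell_i)\cap\{\theta\le1/i\}$ with $\cH^s(E_i)>0$. Lemma \ref{l:blow} gives a limit with $Y_\infty=e_d$ and $\cH^s(E_\infty)>0$.

By (b), the even reflection of $w_\infty$ is a nontrivial solution of the classical thin obstacle problem. So it is $C^{1,1/2}$ up to $\R^{d-1}$ from each side \cite{AC}, and $g_\infty=-\partial_dw_\infty$. If $\partial_dw_\infty(y)<0$ at a point $y\in E_\infty$, then $w_\infty$ vanishes on $\R^{d-1}$ near $y$, which is excluded by (c). Hence
\[
E_\infty\subset\R^{d-1}\cap\{w_\infty=|\nabla w_\infty|=0\}.
\]
It is well known that this set has dimension at most $d-2$. Indeed, Almgren's frequency is monotone \cite{ACS}, and it is at least $3/2$ on this set. A homogeneous solution which is invariant along $\R^{d-1}$ has frequency at most $1$, so Federer's dimension reduction applies. This contradicts $\cH^s(E_\infty)>0$.
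\end{proof}

\subsection{Points of large order}

The next lemma involves no boundary condition. In its statement, $M(z,r)$ is the supremum of $|w|$ in $B_r(z)\cap\R^d_+$.

\begin{lemma}[Approximate supporting hyperplanes]\label{l:convex}
For all $C_1,A_1\ge1$ and $\eta\in(0,1/4)$ there is $\bar\kappa$ such that the following holds for $\kappa\ge\bar\kappa$. Let $w\not\equiv0$ be harmonic in $\R^d_+$ and continuous up to the boundary. Let $E\subset\R^{d-1}$ be a closed set such that
\begin{equation}\label{window}
\frac1{C_1\kappa^{A_1}}\Big(\frac Rr\Big)^\kappa\le\frac{M(z,R)}{M(z,r)}\le C_1\kappa^{A_1}\Big(\frac Rr\Big)^{\kappa+4}\qquad\text{for all }z\in E,\ 0<r\le R.
\end{equation}
Then, for every $z\in E$ and $\rho>0$, there is a unit vector $e\in\R^{d-1}$ such that
\[
(y-z)\cdot e\le\eta\rho\qquad\text{for all }y\in E\cap\overline B_\rho(z).
\]
\end{lemma}

\begin{proof}
In this proof, the constants in $P=C\kappa^A$ may depend on $C_1$, $A_1$ and $\eta$. We take $z=0$, $\rho=1$ and $M(0,1)=1$. We set $E_1:=E\cap\overline B_1$ and $\varrho(x):=\dist(x,E_1)\le|x|$. Suppose that the conclusion fails. Then for every unit $e\in\R^{d-1}$ there is $y\in E_1$ with $y\cdot e>\eta$, and so
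\begin{equation}\label{surround}
\varrho(x)^2\le|x|^2-2\eta|x'|+1.
\end{equation}

\emph{Step 1. A global bound.} For $y\in E_1$ we have $M(y,\kappa)\le M(0,\kappa+1)\le P\kappa^\kappa$. By \eqref{window}, $M(y,r)\le Pr^\kappa$ for $r\le\kappa$, and $M(y,r)\le Pr^{\kappa+4}$ for $r\ge\kappa$. Therefore
\begin{equation}\label{global}
|w(x)|\le P\varrho(x)^\kappa(1+|x|)^4.
\end{equation}

\emph{Step 2. Smallness near the boundary.} We set
\[
k:=\sqrt\kappa,\qquad s:=\frac{\eta k}4,\qquad t:=\frac\eta{40},\qquad p:=-te_d,\qquad\ell(x):=|x-p|,
\]
and we consider the strip $T:=\{0\le x_d\le2\}$. We claim that
\begin{equation}\label{strip}
|w|\le P(2s)^{-k}\,\ell^{\kappa+k-2}\qquad\text{in }T.
\end{equation}
Since $\ell\ge\max\{t,|x|\}$, by \eqref{global} it is enough to prove that $(\varrho/\ell)^\kappa\ell^{6-k}\le P(2s)^{-k}$ in $T$.

Let first $|x'|\ge1/\eta$. Then $\ell\le2|x'|$, and \eqref{surround} gives $\varrho^2\le\ell^2-\eta\ell/2$. Maximizing in $\ell$, we find
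\[
(\varrho/\ell)^\kappa\ell^{6-k}\le e^{-k^2\eta/(4\ell)}\ell^{6-k}\le\Big(\frac4{e\eta k}\Big)^{k-6}\le P(2s)^{-k}.
\]
Let now $|x'|\le1/\eta$. Then $\ell\le2/\eta$ and $\varrho^2\le\ell^2-t^2$. So, for $\kappa$ large,
\[
(\varrho/\ell)^\kappa\ell^{6-k}\le e^{-k^2t^2\eta^2/8}\,t^{6-k}\le(2s)^{-k}.
\]

\emph{Step 3. Propagation to the interior.} We apply Lemma \ref{l:psi} with center $p$, radius $s$, exponent $\kappa+k$, and $h:=\operatorname{sign}(w)\mathbf 1_{B_s(p)\cap\R^d_+}$. It gives a function $\Psi$ with
\[
|\Psi|+\ell|\nabla\Psi|\le Ps^{\kappa+k+d}\,\ell^{2-d-\kappa-k}.
\]
Let $\chi=\chi(x_d)\ge0$ be a smooth function, equal to $0$ for $x_d\le1/2$ and to $1$ for $x_d\ge1$. We integrate by parts. There is no contribution from infinity, by \eqref{global} and since $k>4$. Using \eqref{strip} and $\int_T\ell^{-d}\le C$, we get
\[
\int_{B_s(p)}\chi|w|=\int\chi w\,\Delta\Psi=-\int_Tw\,(2\chi'\partial_d\Psi+\chi''\Psi)\le P\,2^{-k}s^\kappa.
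\]
Let $|x|\le s-2t$. If $x_d\ge2$, we use the mean value property in $B_t(x)\subset B_s(p)$. If $x_d\le2$, we use \eqref{strip}. In both cases $|w(x)|\le P2^{-k}s^\kappa$.

On the other hand, $2t/s=1/(5k)$, so \eqref{window} gives
\[
M(0,s-2t)\ge P^{-1}(s-2t)^\kappa\ge P^{-1}e^{-k/4}s^\kappa.
\]
Hence $2^ke^{-k/4}\le P$. Since $k=\sqrt\kappa$, this is false for large $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Let $\eta=\eta(d,s)$ be a small constant, chosen below. Let $J$ be so large that Lemma \ref{l:convex} applies with this $\eta$ and $\kappa=\kappa_j$ for all $j\ge J$, where $C_1\kappa_j^{A_1}\ge2P_{j+2}$. Thus $J$ depends only on $d$, $\Theta$ and $s$. By Theorem \ref{t:main}(i), the set $\cS_\Theta\cap\{\lambda>\kappa_J\}$ is covered by the countably many sets
\[
E:=E(j+2,\ell)\cap\{\lambda>\kappa_j\},\qquad j\ge J,\ \ell\in\mathbb N.
\]
Suppose that $\cH^s(E)>0$ for one of them. We apply Lemma \ref{l:blow} with $w^i=w$ and $E_i=E$, and we get a limit with $\cH^s(E_\infty)>0$. Since $\kappa_{j+2}=\kappa_j+4$, passing to the limit in \eqref{low} and \eqref{up} gives \eqref{window} for $w_\infty$ and $E_\infty$.

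Let $E'\subset E_\infty$ have diameter at most $\rho$, and let $Q\subset\R^{d-1}$ be its closed convex hull. By Lemma \ref{l:convex}, every point of $E'$ is within distance $\eta\rho$ of the boundary $\partial Q$ of $Q$ in $\R^{d-1}$. The nearest point projection onto $Q$ is $1$-Lipschitz, and it maps a sphere of radius $2\rho$ in $\R^{d-1}$ onto $\partial Q$. Therefore $E'$ is covered by $C\eta^{2-d}$ sets of diameter at most $3\eta\rho$, with $C=C(d)$.

We choose $\eta$ so that $C\eta^{2-d}(3\eta)^s<1$, which is possible since $s>d-2$. Iterating the covering, we get $\cH^s(E_\infty)=0$, a contradiction. So (ii) holds with $\Lambda=\kappa_J$.
\end{proof}

\subsection{Proof of the dimension bound}

\begin{proof}[Proof of Theorem \ref{t:main}(iii)]
Let $\omega_d(\Theta)$ be the smallest non-negative number such that $\dim\cS_\Theta\le d-2+\omega_d(\Theta)$ for all admissible functions. It is non-decreasing in $\Theta$.

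Given $\Theta$, we take $\Lambda$ from (ii) with $s=d-3/2$, and then $\eps$ from Proposition \ref{p:porous}. This gives $\omega_d(\Theta)\le\max\{1/2,1-\eps\}<1$.

Given $s>d-2$, we take $\Lambda$ from (ii) with $\Theta=\pi/4$, and then $\Theta_0\le\pi/4$ from Proposition \ref{p:small}. This gives $d-2+\omega_d(\Theta_0)\le s$. Hence $\omega_d(\Theta)\to0$ as $\Theta\to0$.
\end{proof}

\section{The planar case}\label{s:plane}

\begin{proof}[Proof of Theorem \ref{t:main}(iv)]
We take coordinates adapted to a point of $\cS$. The Cauchy data of $w$ cannot vanish on an arc of $\Gamma\cap B_{r_0}$. So we can choose a small region
\[
Q:=\{a<x_1<b,\ f(x_1)<x_2<h\},\qquad a<0<b,
\]
such that $(w,\nabla w)\ne0$ at its two lower corners. Let $I$ be the union of its two vertical sides and its top.

By \eqref{contact}, $w$ has a strict sign on $I$ near each lower corner, except possibly at the corner itself. Elsewhere, $w$ is analytic along each of the three segments of $I$. Hence $I\cap\{w>0\}$ has finitely many components. Let $O$ be a connected component of $\overline Q\cap\{w>0\}$. The theorem follows from the next two steps.

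\emph{Step 1. $O$ meets $I$.} Suppose not. Let $\psi:=1-8Lx_2$, which lies in $[1/2,2]$ in $Q$. Let $\mu>0$ be the maximum of $w/\psi$ on $\overline O$. It is not attained in $Q$, since otherwise $w\equiv\mu\psi$, whereas $w(0)=0$. So it is attained at a point of $\Gamma$. There $g=0$ and $\nabla w=\mu\nabla\psi-t\nu$ with $t\ge0$. Thus
\[
W_0\cdot\nabla w+\delta|\nabla w|\le-4L\mu<-Lw,
\]
which contradicts \eqref{frozen}.

\emph{Step 2. $O\cap\Gamma$ is connected.} Let $p_1,p_2\in O\cap\Gamma$, and suppose that $w(p)=0$ at a point $p\in\Gamma$ between them. We join $p_1$ to $p_2$ by a simple arc whose interior lies in $O\cap Q$. Together with an arc of $\Gamma$, it bounds a domain on whose boundary $w\ge0$ and $w\not\equiv0$. So $w>0$ in this domain. Hopf's lemma in $C^{1,\alpha}$ domains gives $\partial_\nu w(p)>0$, which contradicts \eqref{contact}.
\end{proof}

\appendix
\section{Viscosity solutions near contact points}\label{s:app}

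Let $u$ be a viscosity solution of \eqref{tumor} in the sense of \cite[Definition 2.1]{BC}. Let $x_0$ be a contact point with $V\cdot\nu_K(x_0)>0$. By \cite[Theorem 1.3]{BC}, $\Omega_u$ is a $C^{1,\alpha}$ domain near $x_0$. By Schauder estimates and Hopf's lemma, $u$ is $C^{1,\alpha}$ up to $\partial\Omega_u$ and $\nabla u\ne0$ there. We check that the boundary conditions hold pointwise.

Fix a point of $\partial\Omega_u$ near $x_0$. We choose coordinates in which it is the origin and $\nabla u(0)=\beta e_d$, with $\beta>0$. For small $\eps>0$ we set
\[
u_r(x):=\frac{u(rx)}r,\qquad\varphi_\pm:=\beta x_d\pm\eps\big(|x'|^2+2d\,x_d-d\,x_d^2\big).
\]
The expression in parentheses is strictly superharmonic, and it is at least $|x|^2$ in $B_1^+$. Hence $\pm(u_r-\varphi_\pm)$ attains its maximum over $\overline{\Omega_{u_r}\cap B_1}$ at points of $\partial\Omega_{u_r}$ which tend to $0$ as $r\to0$.

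At these points, for suitable constants $c_\pm$, the function $(\varphi_++c_+)^+$ touches $u_r$ from above. Likewise $\varphi_-+c_-$, which is increasing in $x_d$, touches $u_r$ from below. We write the viscosity inequalities, and we let $r\to0$ and then $\eps\to0$. This gives $\beta\ge V\cdot e_d$, with equality if $0\in D$.

The same argument shows that viscosity solutions of \eqref{oblique}, which are $C^{1,\alpha}$ by \cite[Theorem 1.4]{BC}, satisfy \eqref{oblique} pointwise.

\end{document}
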